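\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\JJ}{\mathbb J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\ww}{\mathsf w}
\newcommand{\one}{\mathbf 1}
\newcommand{\ein}{e_{\rm in}}
\newcommand{\eout}{e_{\rm out}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
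\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Fractal Weyl law for Fibonacci quantum walks]{Fractal Weyl law for Fibonacci quantum walks and the decay of the survival probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum walk on $\Z$ is studied whose coins are trivial on the left half-line and follow a Fibonacci sequence on the right half-line. Its resonances accumulate on a Cantor set of dimension $D\in(0,1)$, and the resonance expansion is shown to converge unconditionally. For the Fibonacci word itself, the number of resonances of width larger than $\e$ is comparable to $\e^{-D}(\log 1/\e)^{-1/2}$, and the survival probability at time $n$ is comparable to $n^{D-1}(\log n)^{-1/2}$. This proves the exponents predicted by Steinbach, Ossipov, Weiss, Kottos and Geisel, and shows that the pure power laws need a logarithmic correction. For almost every phase of the Fibonacci sequence, both predictions fail by a power. The same laws are proved for the open Fibonacci Hamiltonian at every non-zero coupling.
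\end{abstract}

\maketitle

\section{Introduction}
Resonances describe how a wave leaks out of a scatterer. Higuchi, Morioka and Segawa \cite{HMS} made this precise for quantum walks on $\Z$ with finitely many non-trivial coins. Such a walk has finitely many resonances, its evolution is a finite sum over them, and the outermost one gives an exponential rate of decay. For an infinite scatterer the resonances may accumulate on the unit circle, and the decay then depends on how many of them lie close to it. For quasicrystals, it was predicted in \cite{SOKG,OWKG} that their number and the decay obey power laws given by the fractal dimension of the spectrum. We settle this question for the Fibonacci quasicrystal. The results are stated in the next three subsections, and earlier work is discussed in Subsection~\ref{sec:back}.

\subsection{Motivating example}
Let $\cH=l^2(\Z;\C^2)$, with standard basis $\delta_x^L,\delta_x^R$. A quantum walk is a unitary operator $U=SC$, where
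\[
(C\psi)(x)=C(x)\psi(x),\quad C(x)\in{\rm U}(2),\qquad
S\delta^L_x=\delta^L_{x-1},\quad S\delta^R_x=\delta^R_{x+1}.
\]
Let $u=10110101\cdots$ be the Fibonacci word, that is, the limit of the words
\[
u_{-1}=0,\qquad u_0=1,\qquad u_{k+1}=u_ku_{k-1}.
\]
Put $C(x)=I_2$ for $x<0$. At $x=0,1,2,\dots$ place
\[
\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}
\quad\text{or}\quad
\frac1{\sqrt2}\begin{pmatrix}1&1\\-1&1\end{pmatrix}
\]
according as the corresponding letter of $u$ is $1$ or $0$. A walker sent in from the left comes back with probability one. We ask how long this takes.

The expected answer comes from a counting heuristic. The spectrum of the medium is a Cantor set of some dimension $D$, so at resolution $\e$ it has about $\e^{-D}$ pieces. Suppose that each piece produces one resonance of width $\e$, which the walker excites with probability $\e$. Then the walker is still inside at time $n=1/\e$ with probability about $n^{D-1}$.

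It turns out that most pieces produce no such resonance, because their impedance does not match that of the free half-line. For the word $u$, the logarithm of the impedance behaves like a centered random walk with about $\log(1/\e)$ steps. The proportion of matched pieces is therefore $(\log1/\e)^{-1/2}$. If the same quasicrystal is cut at a typical place, the mismatch grows exponentially in the number of steps, and the exponent itself changes.

\subsection{Resonance expansion and the number of resonances}
Let $\alpha=(\sqrt5-1)/2$. For a \emph{phase} $\omega\in\R/\Z$, put
\[
v_\omega(x)=\one_{[1-\alpha,1)}(x\alpha+\omega \bmod 1)\qquad(x\ge0).
\]
Then $v_\alpha=u$. For $\omega\in\alpha\Z$, the sequence $v_\omega$ is obtained from $u$ by adding or deleting finitely many initial letters. Every $v_\omega$ is a pointwise limit of shifts of $u$.

\begin{assumption}
There are $0<r<1$ and $\phi\in\R\setminus\pi\Z$ such that $C(x)=I_2$ for $x<0$ and
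\[
C(x)=\begin{pmatrix}1&0\\0&e^{2i\phi v_\omega(x)}\end{pmatrix}
\begin{pmatrix}\rho&r\\-r&\rho\end{pmatrix}\quad(x\ge0),\qquad \rho=\sqrt{1-r^2}.
\]
\end{assumption}

The example above has $r=2^{-1/2}$, $\phi=\pi/2$ and $\omega=\alpha$. Let $\one_+$ be the projection onto $\cH_+=l^2(\Z_{\ge0};\C^2)$, and set
\[
Z=\one_+U\one_+,\qquad \ein=\delta_0^R,\qquad \eout=C(0)^*\delta_0^L,\qquad W=Z+\ein\eout^*.
\]
The unitary operator $W$ on $\cH_+$ is the \emph{closed walk}, in which a mirror is put at the exit. We write $A\asymp B$ if $A/B$ lies between two positive constants.

\begin{proposition}\label{prop:cont}
The essential spectrum $\cS$ of $W$ does not depend on $\omega$. It is a Cantor set whose Hausdorff and box dimensions have a common value $D\in(0,1)$. The cut-off resolvent $R(\lambda)=\one_+(U-\lambda)^{-1}\one_+$ extends meromorphically from $|\lambda|>1$ to $\C\setminus\cS$, with poles of finite rank in $|\lambda|<1$.
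\end{proposition}

\begin{definition}
A \emph{resonance} is a pole $\lambda$ of this extension. Its \emph{width} is $1-|\lambda|$. Its multiplicity $\mult(\lambda)$ is the rank of $\Pi_\lambda=-\frac1{2\pi i}\oint_\lambda R(\lambda')\,d\lambda'$. We let $N_\omega(\e)$ be the number of resonances of width larger than $\e$, counted with multiplicity. For an arc $J$ of the unit circle, $N_\omega(\e;J)$ counts only the non-zero ones with $\lambda/|\lambda|\in J$.
\end{definition}

The expansion of \cite{HMS} becomes an unconditionally convergent series.

\begin{theorem}\label{thm:exp}
For every $\omega$, the resonances can be divided into clusters $\mathcal C_j$ of uniformly bounded total multiplicity so that, for all $\psi\in\cH_+$ and $n\ge0$,
\[
\one_+U^n\psi=\sum_j\Bigl(\sum_{\lambda\in\mathcal C_j}\ \sum_{l<\mult(\lambda),\ l\le n}\binom nl\lambda^{n-l}(Z-\lambda)^l\Pi_\lambda\psi\Bigr).
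\]
The sum over $j$ converges unconditionally. The squared norms of its terms add up to a quantity comparable to $\|\one_+U^n\psi\|^2$, uniformly in $\psi$ and $n$.
\end{theorem}

The main result is a fractal Weyl law with matching upper and lower bounds.

\begin{theorem}\label{thm:weyl}
Let $\omega\in\alpha\Z$, and let $J$ be an open arc meeting $\cS$. Then, as $\e\to0$,
\[
N_\omega(\e;J)\asymp N_\omega(\e)\asymp\frac{\e^{-D}}{\sqrt{\log(1/\e)}}.
\]
\end{theorem}

Although $\cS$ is independent of the phase, the counting exponent is not.

\begin{theorem}\label{thm:gen}
For every $\omega$ we have $N_\omega(\e)=O(\e^{-D})$. There is $D'=D'(r,\phi)<D$ such that $N_\omega(\e)=O(\e^{-D'})$ for Lebesgue almost every $\omega$.
\end{theorem}

\subsection{Long-time behavior}
The survival probability of a normalized state $\psi$ is $P_\psi(n)=\|\one_+U^n\psi\|^2$.

\begin{theorem}\label{thm:surv}
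Let $\psi\in\cH$ be normalized and finitely supported.
\begin{enumerate}
\item If $\omega\in\alpha\Z$, then either $P_\psi(n)=0$ for all large $n$, or
\[
P_\psi(n)\asymp\frac{n^{D-1}}{\sqrt{\log n}}\qquad(n\to\infty).
\]
The second case occurs for $\psi=\ein$.
\item For every $\omega$ we have $P_\psi(n)=O(n^{D-1})$. For almost every $\omega$ we have $P_\psi(n)=O(n^{D'-1})$.
\end{enumerate}
\end{theorem}

Let $\mathsf T$ be the escape time of the state $\ein$, defined by ${\rm Prob}(\mathsf T>n)=P_{\ein}(n)$. The \emph{reflection coefficient} is
\[
\Theta(z)=\sum_{n\ge1}\langle\delta^L_{-1},U^n\ein\rangle z^n .
\]
The \emph{Wigner delay time} $\mathsf t(\theta)=\frac d{d\theta}\arg\Theta(e^{i\theta})$ is defined whenever $e^{-i\theta}\notin\cS$.

\begin{corollary}\label{cor:time}
Let $\omega\in\alpha\Z$. The moment of order $p>0$ of $\mathsf T$ is finite if and only if $p<1-D$. Moreover,
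\[
|\{\theta\in[0,2\pi);\ \mathsf t(\theta)>t\}|\asymp t^{D-1}(\log t)^{-1/2}\qquad(t\to\infty).
\]
\end{corollary}

The predictions of \cite{SOKG,OWKG} were made for tight-binding chains, and the proofs cover the Fibonacci chain too. For real $V\ne0$ and $\varkappa>0$, define on $l^2(\Z_{\ge0})$
\[
(\mathsf H\psi)(x)=\psi(x+1)+\psi(x-1)+Vv_\omega(x)\psi(x),\quad\psi(-1)=0,\qquad
\mathsf H^\varkappa=\mathsf H-i\varkappa\,\delta_0\delta_0^* .
\]
The operator $\mathsf H^\varkappa$ is the usual effective Hamiltonian for one open channel.

\begin{theorem}\label{thm:ham}
Let $D$ be the dimension of the essential spectrum of $\mathsf H$. Let $N(\e)$ count the eigenvalues of $\mathsf H^\varkappa$ with imaginary part below $-\e$, and put $P(t)=\|e^{-it\mathsf H^\varkappa}\delta_0\|^2$. If $\omega\in\alpha\Z$, then
\[
N(\e)\asymp\e^{-D}(\log1/\e)^{-1/2},\qquad P(t)\asymp t^{D-1}(\log t)^{-1/2}
\]
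as $\e\to0$ and $t\to\infty$. There is $D'<D$ such that $N(\e)=O(\e^{-D'})$ and $P(t)=O(t^{D'-1})$ for almost every $\omega$.
\end{theorem}

\subsection{Background and related works}\label{sec:back}
Upper bounds on the number of resonances in terms of a fractal dimension go back to Sj\"ostrand \cite{Sj}. Matching lower bounds are rare. They are known, for example, for the Walsh models of Nonnenmacher and Zworski \cite{NZ}; see also the survey \cite{Zw}. In those problems the fractal is a trapped set in phase space, whereas here it is a set of energies. Klopp \cite{Kl} described the resonances of long periodic and random samples.

For quasi-periodic samples with one open channel, Steinbach, Ossipov, Kottos and Geisel \cite{SOKG} predicted the densities $\Gamma^{-1-D}$ for the widths and $t^{D-2}$ for the delay times. Ossipov, Weiss, Kottos and Geisel \cite{OWKG} predicted the decay $t^{D-1}$. These works give heuristic arguments and numerical evidence for long Fibonacci and critical Harper chains. We treat the semi-infinite sample, and we know of no earlier proof of these laws.

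Quantum walks with Fibonacci coins were studied in \cite{DFO}, and Iwase \cite{Iw} recently examined winding numbers of their reflection coefficients. The spectral theory of the closed Fibonacci chain rests on the trace map, through the work of S\"ut\H o \cite{Su}, Casdagli \cite{Cas}, Damanik and Gorodetski \cite{DG}, Cantat \cite{Can}, and Damanik, Gorodetski and Yessen \cite{DGY}. We use its hyperbolicity as a known input.

Traces determine transfer matrices only up to conjugation, and resonances depend on the conjugating matrix. We control this matrix by Nielsen's invariance of the commutator, which was applied to Fibonacci transfer matrices in \cite{KK}. The main new step is that the conjugating matrices reduce to a scalar cocycle over the trace map. This cocycle has mean zero, because each substitution inverts the commutator. The same algebra gives a short proof of the transversality theorem of \cite{DGY} which also applies to quantum walks.

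Several classical ideas enter as well. The functional model is that of Sz.-Nagy and Foias; see \cite{Ni}, and \cite{AGT} for truncated CMV matrices. Our criterion for the zeros of an inner function to form a Carleson measure is standard; compare \cite{MS}. Lemma~\ref{lem:weyl} is a version of the comparison between Weyl functions and solutions due to Jitomirskaya and Last \cite{JL}. Lemma~\ref{lem:llt} follows the Fourier method of \cite{GH,La}. The use of a unitary representation in Section~\ref{sec:gen} goes back to Furstenberg \cite{Fu}; see \cite{Go} for non-stationary products.

We do not determine the exact exponent for a typical phase. Nor do we treat the Harper model, or pairs of coins for which the invariant of the trace map depends on the energy.

\subsection{Plan of the paper}
Section~\ref{sec:exp} introduces the transfer matrices and proves Proposition~\ref{prop:cont} and Theorem~\ref{thm:exp}. Theorems~\ref{thm:weyl} and \ref{thm:gen} are proved in Sections~\ref{sec:dist} and \ref{sec:gen}. Section~\ref{sec:time} deals with the long-time behavior, and Section~\ref{sec:ham} with the Hamiltonian.

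\section{Proof of the resonance expansion}\label{sec:exp}

\subsection{The functional model}
Inner products are linear in the second variable. A walker that has left the half-line never returns, so $\one_+U^n\one_+=Z^n$. Hence $R(\lambda)=(Z-\lambda)^{-1}$ on $\cH_+$ for $|\lambda|>1$. We also have
\begin{equation}\label{eq:defect}
Z^*Z=1-\eout\eout^*,\qquad ZZ^*=1-\ein\ein^*.
\end{equation}
For $\psi\in\cH_+$ put $\hat\psi(z)=\sum_{n\ge0}\hat\psi_nz^n$, where $\hat\psi_n=\langle\eout,Z^n\psi\rangle$. Then
\begin{equation}\label{eq:loss}
\|\psi\|^2-\|Z^n\psi\|^2=\sum_{j<n}|\hat\psi_j|^2.
\end{equation}
Let $f=f_\omega$ be the function $\hat\psi$ for $\psi=\ein$, so that $\Theta=zf$.

Put $\varphi=(1-zZ)^{-1}\ein$, $p(x)=\varphi^R(x)$ and $q(x)=(C(x)\varphi(x))^L$. The restriction of $\varphi$ to $x\ge1$ solves the same problem for the phase $\omega+\alpha$, with source $p(1)$. Thus $q(1)=f_{\omega+\alpha}p(1)$. The equations at the origin are $f_\omega=r+\rho zq(1)$ and $p(1)=ze^{2i\phi v_\omega(0)}(\rho-rzq(1))$. Together they give the Schur recursion
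\begin{equation}\label{eq:schur}
f_\omega=\frac{r+e^{2i\phi v_\omega(0)}z^2f_{\omega+\alpha}}{1+re^{2i\phi v_\omega(0)}z^2f_{\omega+\alpha}}.
\end{equation}
The recursion determines all Taylor coefficients, and by Schur's algorithm $|f_\omega|<1$ in the unit disc. We will see in Subsection~\ref{sec:gap} that $f$ is inner.

\begin{lemma}\label{lem:model}
Suppose that $f$ is inner. Then $\psi\mapsto\hat\psi$ is a unitary map from $\cH_+$ onto $K_\Theta=H^2\ominus\Theta H^2$, and it takes $Z$ to the backward shift. If $\psi$ is finitely supported, then $\hat\psi=p_1+p_2f$ with Laurent polynomials $p_1,p_2$.
\end{lemma}

\begin{proof}
Since $\rho\neq0$, the vectors $\delta_x^R$ and $C(x)^*\delta_x^L$ span the states at $x$. We have $ZC(x)^*\delta^R_x=\delta^R_{x+1}$ and $Z^*\delta_x^L=C(x+1)^*\delta^L_{x+1}$. So a linear space that contains $\ein,\eout$ and is invariant under $Z,Z^*$ contains all finitely supported states.

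By \eqref{eq:defect}, $Z$ and $Z^*$ send $\hat\psi$ to $(\hat\psi-\hat\psi(0))/z$ and $z(\hat\psi-\langle\ein,\psi\rangle f)$. This proves the last assertion. The closed space $\{\psi;\,Z^n\psi\to0\}$ is invariant under $Z$ and $Z^*$, and contains $\ein,\eout$, by \eqref{eq:defect} and \eqref{eq:loss}. Hence it is all of $\cH_+$, and the map is isometric.

The range is invariant under the backward shift and contains $1$. It is not $H^2$, because $Z$ is not onto. By Beurling's theorem it is $K_\vartheta$ for an inner function $\vartheta$ with $\vartheta(0)=0$. The cokernel of the backward shift on $K_\vartheta$ is spanned by $\vartheta/z$, while that of $Z$ is spanned by $\ein$. So $\vartheta$ is a constant multiple of $\Theta$.
\end{proof}

\subsection{Transfer matrices and their commutator}\label{sec:tm}
Let $\HH$ be the upper half-plane, with hyperbolic distance $d_\HH$. For $\zeta\in\HH$ put
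\[
y_\omega(\zeta)=e^{2i\zeta}f_\omega(e^{i\zeta}),\qquad \beta_\omega=1-|y_\omega|^2,\qquad w_\omega=i\,\frac{1+y_\omega}{1-y_\omega}.
\]
In terms of M\"obius maps, \eqref{eq:schur} reads
\begin{equation}\label{eq:T}
w_{\omega+\alpha}=T_{v_\omega(0)}\cdot w_\omega,\qquad
T_v(\zeta)=e^{\phi vX}Ge^{\zeta X},\qquad X=\JJ H,\quad \JJ=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
Here $H=I_2$ and $G=\diag(g^{-1},g)$ with $g^2=(1+r)/(1-r)$. The commutator
\[
K=T_0T_1T_0^{-1}T_1^{-1}=Ge^{\phi X}G^{-1}e^{-\phi X}
\]
is independent of $\zeta$. Its trace is $2+4I$, where $I=r^2\sin^2\phi/\rho^2>0$.

We now conjugate all matrices by one element of ${\rm SL}(2,\R)$, and transform $w_\omega$ accordingly, so that
\[
K=\diag(\kappa,\kappa^{-1}),\qquad\kappa>1.
\]
The form of \eqref{eq:T} is preserved, with a new symmetric $H\ge0$ and $\det(H+G^THG)>0$. The function $y_\omega$ is the image of $w_\omega$ under a fixed conformal map from $\HH$ to the disc. Therefore
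\begin{equation}\label{eq:beta}
\beta_\omega\asymp e^{-d_\HH(w_\omega,i)}\asymp\frac{\im w_\omega}{1+|w_\omega|^2}.
\end{equation}
By the Schwarz--Pick lemma, $\beta_\omega(\zeta)\asymp\beta_\omega(\zeta')$ whenever $d_\HH(\zeta,\zeta')$ is bounded. We use this fact freely.

For a word $\ww=v_0\cdots v_{n-1}$ let $M(\ww)=T_{v_{n-1}}\cdots T_{v_0}$. If $v_\omega$ begins with $\ww$, then $w_\omega(\zeta)$ lies in the disc $M(\ww;\zeta)^{-1}\cdot\overline\HH$. For fixed $\zeta\in\HH$ these discs shrink uniformly to points as $n\to\infty$. Indeed, in the coordinate $y$, each $T_v^{-1}$ is an automorphism followed by multiplication by $e^{2i\zeta}$. In particular, $w_\omega(\zeta)$ depends continuously on the sequence $v_\omega$.

Let $\theta$ be real, and let $P_j$ be the matrix at $\theta$ of the prefix of $\ww$ of length $j$. Since $T_v(\theta+t)=T_v(\theta)e^{tX}$, we have the ordered product
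\begin{equation}\label{eq:prod}
M(\ww;\theta+t)=M(\ww;\theta)\prod_{j=n-1}^{0}\exp\bigl(t\,\JJ P_j^THP_j\bigr)\qquad(t\in\C).
\end{equation}
With $Q(\ww)=\sum_{j<n}P_j^THP_j\ge0$, it follows that
\begin{equation}\label{eq:Q}
\partial_\theta M(\ww)=M(\ww)\JJ Q(\ww),\qquad Q(\ww\ww')=Q(\ww)+M(\ww)^TQ(\ww')M(\ww).
\end{equation}
We write
\[
M_k=M(u_k)=\begin{pmatrix}a_k&b_k\\c_k&d_k\end{pmatrix},\qquad x_k=\tfrac12\tr M_k,\qquad Q_k=Q(u_k).
\]
The $Q_k$ increase with $k\ge0$. Since $e^{tX}$ preserves the form $H$, we have $\det Q_k\ge\det(H+G^THG)>0$ for $k\ge1$.

\begin{lemma}\label{lem:comm}
For $k\ge0$ we have $M_{k-1}M_kM_{k-1}^{-1}M_k^{-1}=K^{(-1)^k}$. For $k\ge-1$,
\begin{equation}\label{eq:entries}
d_k=\kappa^{(-1)^k}a_k,\qquad b_kc_k=\frac{x_k^2}{1+I}-1,
\end{equation}
and on the real axis
\begin{equation}\label{eq:der}
(x_k')^2\ge(1+I-x_k^2)\det Q_k.
\end{equation}
\end{lemma}

\begin{proof}
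Call the commutator $K_k$. Then $K_0=K$, and $M_{k+1}=M_{k-1}M_k$ gives $K_{k+1}=K_k^{-1}$. The matrix $K_kM_k$ is conjugate to $M_k$, and $K_k^{-1}M_{k-1}$ is conjugate to $M_{k-1}$. Comparing traces gives the first formula in \eqref{eq:entries}. So $a_k$ and $d_k$ are constant multiples of $x_k$. Their product is $x_k^2/L$, where $L=(1+\kappa)^2/(4\kappa)=1+I$. This gives the second formula.

For \eqref{eq:der}, drop the index and assume $x^2<L$, so that $bc<0$. From $(b'c+bc')^2\ge4bc\,b'c'$ we get
\[
\det Q=\det M'=a'd'-b'c'\le\frac{(x')^2}L+\frac{((bc)')^2}{4|bc|}=\frac{(x')^2}{L-x^2}.\qedhere
\]
\end{proof}

\subsection{The trace map}
The points $\ell_k=(x_{k+1},x_k,x_{k-1})$ lie on the surface $x^2+y^2+z^2-2xyz=1+I$. They satisfy $\ell_{k+1}=\cF(\ell_k)$, where $\cF(x,y,z)=(2xy-z,x,y)$. The following facts are known for every $I>0$ \cite{Su,Cas,Ro,DG,Can}; see also \cite[Section 1.4]{DGY}.
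\begin{enumerate}
\item[(H1)] The real points with bounded two-sided orbit form a Cantor set $\Lambda$, which is a locally maximal transitive hyperbolic set.
\item[(H2)] The points with bounded forward orbit form a closed set. It is the union of the stable manifolds of $\Lambda$, and its compact subsets are uniformly attracted to $\Lambda$. On its complement, all coordinates of $\cF^k$ tend to infinity in modulus, locally uniformly.
\end{enumerate}

We need two complements. First, $\Lambda$ is mixing. Indeed, the sets $\Lambda$ for different $I>0$ are conjugate by structural stability. For small $I$ they contain the continuations of the hyperbolic orbits $x_k=\cos(2\pi3^k/5)$ and $x_k=\cos(2\pi4^k/11)$ on the smooth part of the surface $I=0$. These have the coprime periods $2$ and $5$.

Second, $\min(|x_k|,|x_{k+1}|)\le1$ along every orbit in $\Lambda$. Suppose not. Since $x_{k+2}+x_{k-1}=2x_kx_{k+1}$, we may assume, after reversing time if necessary, that $|x_{k+2}|\ge|x_kx_{k+1}|$. This inequality then propagates to all later indices, and the orbit is unbounded.

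Let $\Sigma$ be the set of real $\theta$ for which the sequence $\ell_k(\theta)$ is bounded. We regard it as a compact subset of $\R/2\pi\Z$, and call the complementary intervals \emph{gaps}. Let $\mathcal X$ be the closure of $\bigcup_k\ell_k(\Sigma)$, which is compact. By (H2), for all large $k$,
\begin{equation}\label{eq:small}
\min(x_k^2,x_{k+1}^2)\le1+I/2\quad\text{on }\Sigma.
\end{equation}
For $\theta\in\Sigma$ put $\delta_k(\theta)=|\ell_k'(\theta)|^{-1}$. Birkhoff sums are denoted by $S_n$.

\begin{proposition}\label{prop:code}
There are a mixing one-sided subshift of finite type $(\Omega,\sigma)$, an arbitrarily large even $k_0$, and finitely many homeomorphisms $\iota_j$ from cylinders of $\Omega$ onto the pieces of a partition of $\Sigma$, with the following properties. Below, $\theta=\iota_j\eta$.
\begin{enumerate}
\item There is a H\"older function $\tau>0$ on $\Omega$ such that $\delta_{k_0+2n}(\theta)\asymp e^{-S_n\tau(\eta)}$.
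\item The pressure of $-D\tau$ vanishes for some $D\in(0,1)$. If $\mu$ is the corresponding Gibbs measure and $\nu=\sum_j(\iota_j)_*\mu$, then
\begin{equation}\label{eq:ahl}
\nu([\theta-\delta,\theta+\delta])\asymp\delta^D\qquad(\theta\in\Sigma,\ 0<\delta\le1).
\end{equation}
\item If an open set $\mathcal O$ meets $\Lambda$, there are a cylinder $Y$ and $l\ge0$ such that $\sigma^n\eta\in Y$ implies $\ell_{k_0+2(n+l)}(\theta)\in\mathcal O$. In particular, $\Lambda\subset\mathcal X$.
\item For each H\"older function $g$ on $\mathcal X$ there is a H\"older function $\tilde g$ on $\Omega$ with
\[
\sum_{l<n}g(\ell_{k_0+2l}(\theta))=S_n\tilde g(\eta)+O(1),\qquad\int\tilde g\,d\mu=\int g\,d\mu_\Lambda .
\]
Here $\mu_\Lambda$ is a fixed $\cF$-invariant probability measure on $\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta\in\Sigma$. If $\ell_0'(\theta)$ were zero or tangent to the stable manifold, then $\ell_k'(\theta)$ would tend to $0$. This contradicts \eqref{eq:der} and \eqref{eq:small}. So the curve $\ell_0$ is transverse to the stable lamination.

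The rest is the standard coding of a transverse section of a horseshoe; see \cite[Chapter 4]{PT} and \cite{Bo}. Take a Markov partition for $\cF^2$ into small disjoint rectangles. By the inclination lemma, for large $k_0$ finitely many arcs of the curve $\ell_{k_0}$ cover $\ell_{k_0}(\Sigma)$, each crossing one rectangle close to the unstable direction. Forward itineraries define the maps $\iota_j$.

Property (3) follows from hyperbolicity. Properties (1) and (4) follow from exponential convergence along stable manifolds and Sinai's lemma. In (1), $\tau$ is cohomologous to $\log\|d\cF^2|_{E^u}\|$. Bounded distortion and the Gibbs property give (2). The measure $\mu_\Lambda$ is the unique equilibrium state of $-D\log\|d\cF^2|_{E^u}\|$ for $\cF^2$. Its image under $\cF$ is another such state, so $\mu_\Lambda$ is $\cF$-invariant.
\end{proof}

By \eqref{eq:ahl}, $\Sigma$ has Hausdorff and box dimension $D$, and measure zero. It is also \emph{porous}: every interval of length $\delta\le1$ contains an interval of length $c\delta$ lying in a gap. Indeed, at most $Cn^D$ out of $n$ equal parts of the interval can meet $\Sigma$.

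\subsection{The reflection coefficient in the gaps}\label{sec:gap}
\begin{lemma}\label{lem:gap}
Let $\mathcal G$ be a gap.
\begin{enumerate}
\item One of the functions $\pm w_\alpha$ extends holomorphically to $(\C\setminus\R)\cup\mathcal G$, is positive on $\mathcal G$, and omits $(-\infty,0]$.
\item For all $\omega$ and $\e>0$ we have $\int_{\mathcal G}\beta_\omega(\theta+i\e)\,d\theta\le4\pi\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functions $M_k^{-1}\cdot0=-b_k/a_k$, $k\ge1$, map $\HH$ to $\HH$ and converge to $w_\alpha$. On a compact subinterval of $\mathcal G$ we have $x_k^2>1+I$ for large $k$. By \eqref{eq:entries}, $a_k$ and $b_k$ have no zeros there. So $-b_k/a_k$ has the stated property on that subinterval, and the theorems of Montel and Hurwitz pass it to the limit.

(2) Let first $\omega=n\alpha$ with $n\ge1$. By (1) and \eqref{eq:T}, $w_\omega$ is meromorphic and real on $\mathcal G$. Since it preserves $\HH$, it moves in the positive direction on the circle $\R\cup\{\infty\}$.

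We claim that it makes less than a full turn on each $[\theta_1,\theta_2]\subset\mathcal G$. For $n=1$ this follows from (1). The flow $e^{tX}$ never moves a point of the circle in the positive direction. So, for lifts to the universal cover, $T_v(\theta_2)\cdot w_\omega(\theta_2)\le T_v(\theta_1)\cdot w_\omega(\theta_2)$. The fixed map $T_v(\theta_1)$ commutes with a full turn, and the claim follows by induction. Hence $\int_{\mathcal G}|y_\omega'|\le2\pi$.

By the Schwarz--Pick lemma, $\e^{-1}(1-|y_\omega|)/(1+|y_\omega|)$, evaluated at $\theta+i\e$, is non-increasing in $\e$. Its limit at $\e=0$ is $|y_\omega'(\theta)|/2$. Thus
\begin{equation}\label{eq:julia}
\beta_\omega(\theta+i\e)\le2\e|y_\omega'(\theta)|\qquad(\theta\in\mathcal G).
\end{equation}
This proves (2) for the shifts of $u$. The other phases follow by continuity with respect to $v_\omega$.
\end{proof}

Since $\Sigma$ has measure zero, (2) and Fatou's lemma show that every $f_\omega$ is inner.

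\subsection{Resonance expansion}
Let $z_j$ be the zeros of $\Theta$, repeated according to multiplicity, and put
\[
\Psi(z)=\sum_j\Bigl(1-\Bigl|\frac{z-z_j}{1-\bar z_jz}\Bigr|^2\Bigr)=\sum_j\frac{(1-|z|^2)(1-|z_j|^2)}{|1-\bar z_jz|^2}.
\]

\begin{lemma}\label{lem:carl}
The function $\Theta$ is a Blaschke product, $\Psi$ is bounded, and
\begin{equation}\label{eq:Psi}
\beta_\omega(\theta+i\e)\asymp\Psi(e^{i\theta-\e})\qquad(0<\e\le1).
\end{equation}
\end{lemma}

\begin{proof}
Given $\theta$ and $\delta\le1$, porosity provides an interval of length $c\delta$ in a gap within distance $\delta$ of $\theta$. Apply Lemma~\ref{lem:gap}(2) with $\e=c\delta/(8\pi)$. It gives a point at height $\e$ above this interval where $\beta_\omega\le1/2$. So every point of the disc is at bounded hyperbolic distance from a point where $|\Theta|^2\ge1/2$.

Let $h$ be the Poisson integral of the singular measure of $\Theta$. At the points just found, $\Psi+2h\le-\log|\Theta|^2\le\log2$. Both $\Psi$ and $h$ change by a bounded factor over a bounded hyperbolic distance, so both are bounded. Hence the singular measure is zero.

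For a Blaschke product, $1-e^{-\Psi}\le1-|\Theta|^2\le\Psi$. Finally, $\beta_\omega=1-|z\Theta|^2\asymp1-|\Theta|^2$, because $|\Theta(z)|\le|z|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cont}]
We use Lemma~\ref{lem:model} and the Liv\v sic--Moeller theorem \cite[Lecture III]{Ni}. The spectrum of $Z$ is the closure of $\{\bar z_j\}$. Each $\bar z_j$ is an isolated eigenvalue whose algebraic multiplicity is the order of the zero. As $W-Z$ has rank one, $\cS$ is the set of accumulation points of $\{\bar z_j\}$. It remains to show that $\cS=e^{-i\Sigma}$.

Let $\mathcal G'$ be a compact part of a gap. Lemma~\ref{lem:gap}(2) and \eqref{eq:Psi} give $\sum_{\arg z_j\in\mathcal G'}\min(\e,1-|z_j|)\le C\e$. Letting $\e\to0$ shows that this sum has finitely many terms. So $\cS\subset e^{-i\Sigma}$.

Every finite subword of one $v_\omega$ occurs infinitely often in every other. Finitely supported Weyl sequences can therefore be moved from one phase to another, and $\cS$ is independent of $\omega$. Suppose the inclusion were strict. Then $w_\alpha$ would be meromorphic and real near a point of $\Sigma$. As $\Sigma$ is perfect, $w_\alpha$ would be holomorphic and non-zero at some point of $\Sigma$. This contradicts \eqref{eq:size} below, whose proof does not use the present proposition.
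\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Vasyunin's theorem (\cite{Va}, \cite[Lecture IX]{Ni}) states the following. If $\Theta=\prod_j\Theta_j$ with inner factors, and $|\Theta|\ge c\inf_j|\Theta_j|$ in the disc, then the spaces $K_{\Theta_j}$ form a Riesz basis of subspaces of $K_\Theta$.

Since $\Psi$ is bounded, there is $n_0$ such that every hyperbolic ball of radius $1$ contains at most $n_0$ zeros. Join two zeros if their distance is less than $1/n_0$. Each connected cluster then has total multiplicity at most $n_0$. Let $\Theta_j$ be the Blaschke products of the clusters.

At most one cluster comes closer than $1/(2n_0)$ to a given point $z$. The product over all the other clusters has modulus at least $e^{-C\Psi(z)}\ge c$. So Vasyunin's theorem applies. The space $K_{\Theta_j}$ corresponds to the sum of the root spaces of $Z$ for the conjugate cluster $\mathcal C_j$. Expanding $Z^n\psi$ in this basis proves the theorem.
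\end{proof}

\section{Distribution of resonances}\label{sec:dist}
By \eqref{eq:Psi}, counting resonances amounts to estimating the integral of $\beta_\omega(\theta+i\e)$ over $\theta$. We first determine the size of $\beta_\omega$ above $\Sigma$.

\subsection{A scalar cocycle}
Two matrices with commutator $K^{\pm1}$ have no common eigenvector, since $\tr K\ne2$. For $\theta\in\Sigma$ we can therefore define
\[
h_k=\frac14\log\frac{b_{k-1}^2+b_k^2}{c_{k-1}^2+c_k^2},\qquad \Delta_k=\diag(e^{h_k/2},e^{-h_k/2}).
\]
Conjugation by $\Delta_k$ does not change $K$.

\begin{lemma}\label{lem:cocycle}
The following hold uniformly for $\theta\in\Sigma$ and $k\ge k_0$.
\begin{enumerate}
\item The matrices $\Delta_k^{-1}M_{k-1}\Delta_k$ and $\Delta_k^{-1}M_k\Delta_k$ are bounded.
\item There is a Lipschitz function $\gamma$ on $\mathcal X$ such that $h_{k+1}-h_k=(-1)^k\gamma(\ell_k)$.
\item Both eigenvalues of $\Delta_kQ_k\Delta_k$ are comparable to $1/\delta_k$.
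\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) and (2) for all $k\ge0$. We have $b_jc_j=a_jd_j-1$, and $M_{k+1}=M_{k-1}M_k$ gives
\begin{align*}
b_{k-1}c_k&=a_{k+1}-a_{k-1}a_k,& b_{k+1}&=a_{k-1}b_k+d_kb_{k-1},\\
c_{k-1}b_k&=d_{k+1}-d_{k-1}d_k,& c_{k+1}&=d_{k-1}c_k+a_kc_{k-1}.
\end{align*}
By \eqref{eq:entries}, every product $b_ic_j$ with $i,j\in\{k-1,k,k+1\}$ is thus a polynomial in $\ell_k$. The polynomial depends only on $i-k$, $j-k$ and the parity of $k$. Changing the parity exchanges $a$ and $d$, and hence exchanges the polynomials for $b_ic_j$ and $c_ib_j$.

In particular, $\mathcal N_k=(b_{k-1}^2+b_k^2)(c_{k-1}^2+c_k^2)$ is bounded. After conjugation by $\Delta_k$ its two factors are equal, which proves (1). Moreover, $\mathcal N_k\ge c$. Otherwise the conjugated pairs would accumulate at two diagonal matrices with commutator $K^{\pm1}$.

Next,
\[
e^{4(h_{k+1}-h_k)}=\frac{(b_k^2+b_{k+1}^2)(c_{k-1}^2+c_k^2)}{(c_k^2+c_{k+1}^2)(b_{k-1}^2+b_k^2)}.
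\]
The numerator and the denominator are polynomials in $\ell_k$ which are exchanged when the parity changes. Their product is $\mathcal N_k\mathcal N_{k+1}\ge c$, so both are bounded below on $\mathcal X$. This proves (2).

For (3), put $n_k=\|\Delta_kQ_k\Delta_k\|$. By \eqref{eq:Q}, $Q_k\le Q_{k+1}\le Q_k+M_k^TQ_kM_k$ for $k\ge1$. With (1) and (2) this gives $n_{k+1}\asymp n_k$. Each of the three blocks in $u_{k+3}=u_{k+1}u_ku_{k+1}$ begins with $u_k$, so
\[
Q_{k+3}\ge Q_k+M_{k+1}^TQ_kM_{k+1}+M_{k+2}^TQ_kM_{k+2}.
\]
We have $\Delta_kQ_k\Delta_k\ge n_k\xi\xi^T$ for some unit vector $\xi$. The conjugates $A,B$ of $M_{k+1},M_{k+2}$ by $\Delta_k$ lie in a compact set of pairs without a common eigenvector. Hence the vectors $\xi,A^T\xi,B^T\xi$ span $\R^2$ uniformly, and $\Delta_kQ_{k+3}\Delta_k\ge cn_kI_2$. It follows that both eigenvalues of $\Delta_kQ_k\Delta_k$ are comparable to $n_k$ for $k\ge4$.

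The first formula in \eqref{eq:Q} gives $|\ell_k'|\le Cn_k$. Conversely, \eqref{eq:der} and \eqref{eq:small} give $|\ell_k'|^2\ge\frac I2\det Q_k\ge cn_k^2$.
\end{proof}

\subsection{The reflection coefficient near the spectrum}
\begin{lemma}\label{lem:weyl}
Let $\theta\in\Sigma$ and $k\ge k_0$. Let $\ww$ be a possibly empty suffix of $u_k$ or of $u_{k+1}$, and suppose that $v_\omega$ begins with $\ww u_k$. Then
\[
d_\HH\bigl(w_\omega(\theta+i\delta_k),\ M(\ww;\theta)^{-1}\Delta_k\cdot i\bigr)\le C,
\]
where $C$ is independent of $\theta$, $k$, $\ww$ and $\omega$.
\end{lemma}

\begin{proof}
For $\xi\in\C^2$ put $[\xi]=\im(\xi_1\bar\xi_2)$. The inequality $[\xi]\ge c|\xi|^2$ confines $\xi_1/\xi_2$ to a compact subset of $\HH$. If $H'\ge0$ is real symmetric and $\xi(t)=e^{-it\JJ H'}\xi$, then $\frac d{dt}[\xi(t)]=\xi(t)^*H'\xi(t)\ge0$.

For $0<t\le\delta_k$ we have $w_\omega(\theta+it)\in M(\ww;\theta)^{-1}\Delta_kY_1Y_2\cdot\HH$, where
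\[
Y_1=\Delta_k^{-1}M(\ww;\theta)M(\ww;\theta+it)^{-1}\Delta_k,\qquad
Y_2=\Delta_k^{-1}M_k(\theta+it)^{-1}M_k(\theta)\Delta_k.
\]
By \eqref{eq:prod}, each of these is a product of matrices $e^{-it\JJ H_j}$ with $H_j\ge0$. For $Y_2$ the sum of the $H_j$ is $\Delta_kQ_k\Delta_k$. For $Y_1$ it is at most $\Delta_kM_l^{-T}Q_lM_l^{-1}\Delta_k$, where $u_l$ is the word of which $\ww$ is a suffix. In both cases Lemma~\ref{lem:cocycle} gives $\sum\|H_j\|\le\tr\sum H_j\le C/\delta_k$.

So $Y_1$ and $Y_2$ are bounded, and $Y_2=I_2-it\JJ\Delta_kQ_k\Delta_k+O(t^2/\delta_k^2)$. If $[\xi]\ge0$, then Lemma~\ref{lem:cocycle}(3) yields
\[
[Y_1Y_2\xi]\ge[Y_2\xi]\ge\bigl(ct/\delta_k-Ct^2/\delta_k^2\bigr)|\xi|^2.
\]
Take for $t$ a small fixed multiple of $\delta_k$. Then $Y_1Y_2\cdot\HH$ lies in a fixed compact subset of $\HH$. The Schwarz--Pick lemma lets us replace $t$ by $\delta_k$.
\end{proof}

Take $\omega=\alpha$ and $\ww$ empty. For $\theta\in\Sigma$ and $\delta\asymp\delta_k(\theta)$ we obtain
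\begin{equation}\label{eq:size}
\im w_\alpha(\theta+i\delta)\asymp|w_\alpha(\theta+i\delta)|\asymp e^{h_k},\qquad\beta_\alpha(\theta+i\delta)\asymp e^{-|h_k|}.
\end{equation}
By Proposition~\ref{prop:code}(1), every $0<\delta\le1$ is comparable to some $\delta_k(\theta)$.

\begin{lemma}\label{lem:chi}
There is a H\"older function $\chi$ on $\Omega$ with $h_{k_0+2n}(\iota_j\eta)=S_n\chi(\eta)+O(1)$. It has $\mu$-mean zero and is not cohomologous to a constant.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:code}(4) to $g=\gamma-\gamma\circ\cF$. The mean vanishes because $\mu_\Lambda$ is $\cF$-invariant.

Suppose $\chi$ were cohomologous to a constant, necessarily $0$. Then $h_k$ would be bounded, and $\im w_\alpha(\theta+i\delta)\asymp1$ for all $\theta\in\Sigma$ and $\delta\le1$. The measure in the Herglotz representation of $w_\alpha$ would give mass $O(\delta)$ to each such interval $[\theta-\delta,\theta+\delta]$. By Lemma~\ref{lem:gap}(1) this measure is carried by the null set $\Sigma$, so it would vanish. Then $\im w_\alpha(\theta+i\delta)\to0$, a contradiction.
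\end{proof}

\subsection{A local limit estimate}
For a cylinder $Y\subset\Omega$ and $b\ge1$ put
\[
\cU_b(R,h)=\sum_{n\ge0}\mu\{\eta\in Y;\ |S_n\tau-R|\le b,\ |S_n\chi-h|\le b\}.
\]
Since we only want orders of magnitude, no non-lattice condition is needed.

\begin{lemma}\label{lem:llt}
We have $\cU_b(R,h)\le C_b(1+|R|)^{-1/2}$ for all real $R,h$. If $b$ is large enough, then $\cU_b(R,0)\ge cR^{-1/2}$ for all large $R$.
\end{lemma}

\begin{proof}
We use the perturbation theory of the transfer operator \cite[Chapters 2 and 4]{PP}. For $(s,\xi)$ near $0\in\C^2$,
\[
\int_Ye^{-sS_n\tau+i\xi S_n\chi}\,d\mu=A_0(s,\xi)e^{n\mathcal P(s,\xi)}+O(\vartheta^n),\qquad\vartheta<1.
\]
Here $A_0$ and $\mathcal P$ are holomorphic, $A_0(0)=\mu(Y)$, and
\[
\mathcal P(s,\xi)=-\bar\tau s-\tfrac12\varsigma^2\xi^2+O(|s|^2+|s\xi|+|\xi|^3),\qquad\bar\tau=\int\tau\,d\mu.
\]
By Lemma~\ref{lem:chi} there is no term linear in $\xi$, and the variance $\varsigma^2$ is positive. The zero set of $\mathcal P$ is thus $s=-q(\xi)$, where $q(\xi)=\varsigma^2\xi^2/(2\bar\tau)+O(\xi^3)$. For small real $\xi$ and small $s$ with $\re s>0$, summation over $n$ gives
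\begin{equation}\label{eq:pole}
\sum_n\int_Ye^{-sS_n\tau+i\xi S_n\chi}\,d\mu=\frac{A(s,\xi)}{s+q(\xi)}=A(s,\xi)\int_0^\infty e^{-(s+q(\xi))\varrho}\,d\varrho,
\end{equation}
with $A$ holomorphic near $0$ and $A(0)>0$. We also have $\re q(\xi)\ge c\xi^2$.

Choose a Schwartz function $\Phi\ge0$ on $\R^2$ with $\Phi\ge1$ on $[-1,1]^2$, of the form
\[
\Phi(a,a')=\iint\hat\Phi(t,\xi)e^{i(ta+\xi a')}\,dt\,d\xi,
\]
where $\hat\Phi$ is supported in a small neighborhood of $0$. Put
\[
\mathcal V(R,h)=\sum_n\int_Y\Phi(S_n\tau-R,S_n\chi-h)\,d\mu.
\]
Insert a factor $e^{-s_0S_n\tau}$, use \eqref{eq:pole} with $s=s_0-it$, and let $s_0\downarrow0$. Dominated convergence gives
\[
\mathcal V(R,h)=\int\!\!\int_0^\infty e^{-i\xi h-q(\xi)\varrho}\varphi_\xi(\varrho-R)\,d\varrho\,d\xi,\qquad
\varphi_\xi(\varrho)=\int\hat\Phi(t,\xi)A(-it,\xi)e^{it\varrho}\,dt.
\]
The functions $\varphi_\xi$ are uniformly Schwartz and vanish unless $\xi$ is small. Therefore
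\[
\cU_1(R,h)\le\mathcal V(R,h)\le C\int_0^\infty(1+\varrho)^{-1/2}(1+|\varrho-R|)^{-2}\,d\varrho\le C(1+|R|)^{-1/2}.
\]
This gives the upper bound for every $b$.

Now let $h=0$. The range $|\varrho-R|>R/2$ is negligible. On the rest, replace $\xi$ by $\xi/\sqrt R$. Dominated convergence gives
\[
\lim_{R\to\infty}\sqrt R\,\mathcal V(R,0)=2\pi\hat\Phi(0)A(0)\int e^{-\varsigma^2\xi^2/(2\bar\tau)}\,d\xi>0.
\]
Cover the complement of $[-b,b]^2$ by unit squares. The upper bound and the rapid decay of $\Phi$ show that it contributes at most $Cb^{-1}R^{-1/2}$ to $\mathcal V(R,0)$. The remaining part is at most $\|\Phi\|_\infty\,\cU_b(R,0)$. The lower bound follows for large $b$.
\end{proof}

\begin{corollary}\label{cor:nu}
Let $p>0$, and let $J$ be an open interval meeting $\Sigma$. Then
\[
\int_J\beta_\alpha(\theta+i\delta)^p\,d\nu(\theta)\asymp(\log2/\delta)^{-1/2}\qquad(0<\delta\le1).
\]
\end{corollary}

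\begin{proof}
Put $R=\log(1/\delta)$, and fix a large $b\ge\max\tau$. For each $\eta$, the number of $n$ with $|S_n\tau(\eta)-R|\le b$ lies between $1$ and a constant. For these $n$, \eqref{eq:size} and Lemma~\ref{lem:chi} give $\beta_\alpha(\iota_j\eta+i\delta)\asymp e^{-|S_n\chi(\eta)|}$.

So the integral over each piece of $\Sigma$ is at most $C\sum_{h\in\Z}e^{-p|h|}\cU_b(R,h)$. If $Y$ is a cylinder with $\iota_jY\subset J$, the integral over $J$ is at least $c\,\cU_b(R,0)$. Now apply Lemma~\ref{lem:llt}.
\end{proof}

\subsection{Counting the resonances}
We pass from $\nu$ to Lebesgue measure. Put
\[
\cA_\omega(\e)=\int\beta_\omega(\theta+i\e)\,d\theta,\qquad\cB_{\omega,p}(\delta)=\int\beta_\omega(\theta+i\delta)^p\,d\nu(\theta).
\]
For dyadic $\delta\le1$ let $E_\delta=\{\theta;\ \delta\le\dist(\theta,\Sigma)<2\delta\}$. By \eqref{eq:ahl} and Fubini's theorem, every $g\ge0$ supported in $\{\dist(\cdot,\Sigma)<2\delta\}$ satisfies
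\begin{equation}\label{eq:fub}
\int g\,d\theta\le C\delta^{-D}\int_\Sigma\int_{|\theta-\theta_0|<3\delta}g(\theta)\,d\theta\,d\nu(\theta_0).
\end{equation}

\begin{proposition}\label{prop:mean}
Let $\omega\in\alpha\Z$, and let $J$ be an open interval meeting $\Sigma$. Then, as $\e\to0$,
\[
\int_J\beta_\omega(\theta+i\e)\,d\theta\asymp\cA_\omega(\e)\asymp\int\min(1,2\e|y_\omega'|)\,d\theta\asymp\frac{\e^{1-D}}{\sqrt{\log(1/\e)}}.
\]
\end{proposition}

\begin{proof}
Since $T_v(\theta+i\e)=T_v(\theta)+O(\e)$, formulas \eqref{eq:T} and \eqref{eq:beta} give $\beta_\omega+\e\asymp\beta_{\omega+\alpha}+\e$ at $\theta+i\e$. Also $\beta_\omega(\theta+i\e)\ge c\e$, by the Schwarz--Pick lemma. Hence $\beta_\omega\asymp\beta_\alpha$, and so $|y_\omega'|\asymp|y_\alpha'|$ on the gaps. We may therefore take $\omega=\alpha$ and drop the index. By \eqref{eq:julia}, the three integrals are listed in increasing order.

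For the lower bound, choose an open interval $J'\Subset J$ meeting $\Sigma$. By \eqref{eq:ahl}, the first integral is at least $c\,\e^{1-D}\int_{J'}\beta(\theta+i\e)\,d\nu$. Corollary~\ref{cor:nu} gives the claim.

For the upper bound, let $\theta\in E_\delta$ and $\theta_0\in\Sigma$ with $|\theta-\theta_0|<3\delta$. By Lemma~\ref{lem:gap}(1), $\log(\pm w)$ is holomorphic in $|\zeta-\theta|<\delta$, with imaginary part in $(-\pi,\pi)$. So its derivative is $O(1/\delta)$ in the disc of half the radius. In particular,
\[
|w(\theta)|\asymp|w(\theta+i\delta/2)|\asymp|w(\theta_0+i\delta)|.
\]
With \eqref{eq:size} this gives
\[
|y'(\theta)|\asymp\Bigl|\frac{w'(\theta)}{w(\theta)}\Bigr|\,\frac{|w(\theta)|}{1+w(\theta)^2}\le\frac C\delta\,\beta(\theta_0+i\delta).
\]
By \eqref{eq:fub}, for $0<p\le1$,
\[
\int_{E_\delta}\min(1,2\e|y'|)\,d\theta\le C\delta^{1-D}(\e/\delta)^p\,\cB_{\alpha,p}(\delta).
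\]
Take $p=1$ for $\delta\ge\e$ and $p=(1-D)/2$ for $\delta<\e$. By Corollary~\ref{cor:nu}, both sums over $\delta$ are $O(\e^{1-D}(\log1/\e)^{-1/2})$. The set $\{\dist(\cdot,\Sigma)\ge1\}$ meets finitely many gaps and contributes $O(\e)$.
\end{proof}

We will use an elementary Tauberian fact. If $g\ge0$ is non-increasing and $a>0$, then, as $t\to0$ or as $t\to\infty$,
\begin{equation}\label{eq:taub}
\int_0^tg\asymp t^a|\log t|^{-1/2}\quad\Longrightarrow\quad g(t)\asymp t^{a-1}|\log t|^{-1/2}.
\end{equation}
Indeed, $tg(t)\le\int_0^tg\le\int_t^{Bt}g\le Btg(t)$ for a large constant $B$.

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
The resonances are the points $\bar z_j$. Integrating \eqref{eq:Psi} gives, for every phase,
\begin{equation}\label{eq:count}
\cA_\omega(\e)\asymp\sum_j\min(\e,1-|z_j|)=\int_0^\e N_\omega(t)\,dt.
\end{equation}
Proposition~\ref{prop:mean} and \eqref{eq:taub} now give the law for $N_\omega(\e)$.

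For the local law, integrate \eqref{eq:Psi} over an open interval $J'$ that meets $\Sigma$ and satisfies $e^{-iJ'}\Subset J$. By the Blaschke condition, the resonances outside the sector over $J$ contribute $O(\e)$. So $\int_0^\e N_\omega(t;J)\,dt$ has the same order as \eqref{eq:count}, and \eqref{eq:taub} applies again.
\end{proof}

\section{Generic deficiency of resonances}\label{sec:gen}
For a general phase, the matrix $M(\ww;\theta)^{-1}$ in Lemma~\ref{lem:weyl} need not stay near the diagonal group. We show that it usually carries $w_\omega$ far from $i$.

\begin{proposition}\label{prop:avg}
There is $c_0>0$ such that $\int_0^1\cB_{\omega,1/2}(\delta)\,d\omega\le C\delta^{c_0}$ for $0<\delta\le1$.
\end{proposition}

\begin{proof}
Let $\varpi$ be the unitary representation of ${\rm SL}(2,\R)$ on $L^2$ of the real projective line, with the rotation-invariant probability measure, given by
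\[
(\varpi(g)F)(\R\xi)=|g^{-1}\xi|^{-1}F(\R g^{-1}\xi)\qquad(|\xi|=1).
\]
It satisfies $\langle1,\varpi(g)1\rangle\ge\|g\|^{-1}=e^{-d_\HH(g\cdot i,i)/2}$. Fix $\theta\in\Sigma$. For a word $\ww$, let $V(\ww)$ be the sum of $\varpi(M(\ww';\theta)^{-1})$ over its non-empty suffixes $\ww'$. Then
\begin{equation}\label{eq:V}
V(\ww_1\ww_2)=V(\ww_1)\,\varpi(M(\ww_2)^{-1})+V(\ww_2).
\end{equation}
Put $V_k=V(u_k)$ and $\mathsf a_k(\theta)=\max_{l=k,k+1}\|V_l\|/|u_l|$. By \eqref{eq:V}, $\mathsf a_{k+1}\le\mathsf a_k\le1$.

\emph{Step 1: the phase average is bounded by $\mathsf a_k$.}
The word $u$ is a concatenation of blocks $u_k$ and $u_{k+1}$, and each block begins with $u_k$. So Lemma~\ref{lem:weyl} applies to every shift of $u$. By \eqref{eq:beta}, the mean of $\beta_\omega(\theta+i\delta_k)^{1/2}$ over the shifts that start in a given block $u_l$ is at most
\[
\frac C{|u_l|}\sum_{\ww}\|M(\ww)^{-1}\Delta_k\|^{-1}\le\frac C{|u_l|}\langle1,V_l\,\varpi(\Delta_k)1\rangle\le C\mathsf a_k .
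\]
For fixed $\zeta$, the function $\omega\mapsto\beta_\omega(\zeta)$ is a uniform limit of step functions. Since $n\alpha$ is equidistributed, we get
\begin{equation}\label{eq:avg}
\int_0^1\beta_\omega(\theta+i\delta_k)^{1/2}\,d\omega\le C\mathsf a_k(\theta).
\end{equation}

\emph{Step 2: a strict gain.}
For small $c_1>0$, the set $\mathcal O=\{(x,y,z);\,|xy|>c_1\}$ meets $\Lambda$. Otherwise $\cF(x,y,z)=(-z,x,y)$ on $\Lambda$, and $\cF^6$ would be the identity there. We claim that
\begin{equation}\label{eq:gain}
\ell_k(\theta)\in\mathcal O\quad\Longrightarrow\quad\mathsf a_{k+4}\le(1-c)\,\mathsf a_k.
\end{equation}
Put $A=M_{k+1}$ and $B=M_k$. Apply \eqref{eq:V} to $u_{k+4}=u_{k+1}u_ku_{k+1}u_{k+1}u_k$. This gives
\[
\|V_{k+4}\|\le\bigl\|1+\varpi(A^{-1})+\varpi(B^{-1}A^{-2})\bigr\|\,\|V_{k+1}\|+2\|V_k\|.
\]
Also $\|V_{k+5}\|\le\|V_{k+4}\|+\|V_{k+3}\|$. So it suffices to bound the first norm on the right by $3-c$. That norm is invariant under conjugation. By Lemma~\ref{lem:cocycle}(1), we may thus assume that $(A,B)$ lies in a compact set of pairs with commutator $K^{\pm1}$ and non-zero traces.

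Suppose that the norms tend to $3$ along a convergent sequence of such pairs. Then there are unit vectors $F_n$ which are asymptotically invariant under the two unitary operators. A weak limit of the probability measures with densities $|F_n|^2$ is invariant under the limit matrices $A$ and $B$. It is therefore invariant under $K$, and is carried by the two coordinate axes.

If it charges only one axis, then $A$ and $B$ have a common eigenvector. If it charges both, then each of $A,B$ is diagonal or antidiagonal, and so diagonal because its trace is non-zero. Both cases contradict $\tr K\ne2$. This proves \eqref{eq:gain}.

\emph{Step 3: integration over $\Sigma$.}
Let $Y$ be the cylinder that Proposition~\ref{prop:code}(3) associates with $\mathcal O$. By \eqref{eq:gain} and monotonicity,
\[
\mathsf a_{k_0+2n}(\iota_j\eta)\le C\exp(-cS_n\one_Y(\eta)).
\]
The pressure of $-D\tau-c\one_Y$ is negative, because its equilibrium state charges $Y$ and the pressure of $-D\tau$ is zero. Hence $\int\mathsf a_{k_0+2n}\,d\nu\le Ce^{-c'n}$.

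Given $\delta$ and $\theta$, there is $n\ge\log(1/\delta)/\max\tau$ with $\delta_{k_0+2n}(\theta)\asymp\delta$. The proposition follows from \eqref{eq:avg} and the monotonicity of $\mathsf a_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
We may take $\e$ dyadic. Let $\e\le\delta\le1$, $\theta_0\in\Sigma$, and $J_0=(\theta_0-3\delta,\theta_0+3\delta)$.

The set $J_0\cap E_\delta$ meets a bounded number of gaps. By Lemma~\ref{lem:gap}(2), the integral of $\beta_\omega(\theta+i\e)$ over it is $O(\e)$. On the other hand, $\beta_\omega$ is positive and superharmonic. So its value at $\theta_0+i(\e+\delta)$ dominates the Poisson integral of its values on the line $\im\zeta=\e$. Together these give, for $0\le p\le1$,
\[
\int_{J_0\cap E_\delta}\beta_\omega(\theta+i\e)\,d\theta\le C\min\bigl(\e,\delta\beta_\omega(\theta_0+i\delta)\bigr)\le C\e^{1-p}\delta^p\beta_\omega(\theta_0+i\delta)^p.
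\]
The set $\{\dist(\cdot,\Sigma)<\e\}$ contributes at most $C\e^{1-D}\cB_{\omega,1}(\e)$ to $\cA_\omega(\e)$. By \eqref{eq:fub}, we obtain
\[
\cA_\omega(\e)\le C\e+C\e^{1-p}\sum_{\e\le\delta\le1}\delta^{p-D}\cB_{\omega,p}(\delta),
\]
where $\delta$ runs over dyadic numbers.

We use this with $p=0$ and with $p=D':=\max(D/2,\,D-c_0D/2)$. Since $\beta_\omega\le1$, H\"older's inequality and Proposition~\ref{prop:avg} give $\int\cB_{\omega,D'}(\delta)\,d\omega\le C\delta^{c_0D}$. So $\sum_{\delta\le1}\delta^{D'-D}\cB_{\omega,D'}(\delta)$ is integrable in $\omega$, and hence finite almost everywhere. We conclude that
\begin{equation}\label{eq:Abound}
\cA_\omega(\e)=O(\e^{1-D})\ \text{ for every }\omega,\qquad\cA_\omega(\e)=O(\e^{1-D'})\ \text{ for almost every }\omega.
\end{equation}
Finally, \eqref{eq:count} gives $\e N_\omega(\e)\le C\cA_\omega(\e)$.
\end{proof}

\section{Proof of the long-time behavior}\label{sec:time}
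\begin{proof}[Proof of Theorem~\ref{thm:surv}]
After finitely many steps the state has no right-moving part in $x<0$. So we may assume that $\psi\in\cH_+$. By Lemma~\ref{lem:model}, $P_\psi(n)=\sum_{j\ge n}|\hat\psi_j|^2$ and $\hat\psi=p_1+p_2f$. If $p_2=0$, then $P_\psi(n)=0$ for large $n$. For $\psi=\ein$ we have $p_2=1$.

Let $p_2\ne0$, and choose $l$ such that $p=z^lp_2$ is a polynomial. Put $P(n)=\sum_{j\ge n}|(pf)_j|^2$. Then $P_\psi(n)=P(n+l)$ for large $n$. Since $f$ is inner, Parseval's formula gives
\begin{align*}
(e^{2\e}-1)\sum_{n\ge1}e^{-2\e n}P(n)&=\sum_j(1-e^{-2\e j})|(pf)_j|^2\\
&=\frac1{2\pi}\int|p(e^{i\theta})|^2\beta_\omega(\theta+i\e)\,d\theta+O(\e).
\end{align*}
As $P$ is non-increasing, the left side is at least $cP(n)$ for $\e=1/n$. All the upper bounds now follow from Proposition~\ref{prop:mean} and \eqref{eq:Abound}.

Let $\omega\in\alpha\Z$. The function $|p(e^{i\theta})|$ is bounded below on some open interval meeting $\Sigma$. So Proposition~\ref{prop:mean} gives
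\[
\sum_ne^{-2\e n}P(n)\ge c\,\e^{-D}(\log1/\e)^{-1/2}.
\]
By the upper bound, the terms with $n<b/\e$ contribute at most half of this if $b>0$ is a small constant and $\e$ is small. The other terms contribute at most $C\e^{-1}P(\lceil b/\e\rceil)$. This proves the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:time}]
The moment of order $p$ is finite exactly when $\sum_nn^{p-1}P_{\ein}(n)$ converges. By Theorem~\ref{thm:surv} this means $p<1-D$. For the delay time we have $\mathsf t=|y_\omega'|-1$ and
\[
\int\min(1,|y_\omega'|/t)\,d\theta=\frac1t\int_0^t|\{|y_\omega'|>s\}|\,ds.
\]
Apply Proposition~\ref{prop:mean} and \eqref{eq:taub}.
\end{proof}

\section{The open Fibonacci Hamiltonian}\label{sec:ham}
\begin{proof}[Proof of Theorem~\ref{thm:ham}]
Let $m_\omega(\zeta)=\langle\delta_0,(\mathsf H-\zeta)^{-1}\delta_0\rangle$. It satisfies $-1/m_\omega=\zeta-Vv_\omega(0)+m_{\omega+\alpha}$. Hence $w_\omega=-1/(\zeta+m_\omega)$ satisfies \eqref{eq:T} with
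\[
H=\diag(1,0),\qquad G=\JJ,\qquad\phi=-V.
\]
Here $H+G^THG=I_2$ and $\tr K=2+V^2$, so $I=V^2/4>0$. The discs $M(\ww;\zeta)^{-1}\cdot\overline\HH$ are the Weyl discs, and they shrink uniformly because the potentials are uniformly bounded. The set $\Sigma$ is now a compact subset of $\R$. It is the essential spectrum of $\mathsf H$, by \cite{Su} and the Weyl sequence argument used above.

Put
\[
y=\frac{\varkappa m_\omega-i}{\varkappa m_\omega+i},\qquad\beta=1-|y|^2,\qquad\cA(\e)=\int_\R\beta(\theta+i\e)\,d\theta.
\]
Since $m_\omega=e^{-\phi v_\omega(0)X}\cdot w_{\omega+\alpha}$, the function $y$ is the image of $w_{\omega+\alpha}$ under one of two fixed conformal maps onto the disc.

These are the only properties of the model that were used to estimate $\beta_\omega$. The estimates are needed only in a bounded neighborhood of $\Sigma$, since the two unbounded gaps contribute $O(\e)$ by Lemma~\ref{lem:gap}(2). So the proofs of Proposition~\ref{prop:mean} and of \eqref{eq:Abound} give
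\[
\cA(\e)\asymp\e^{1-D}(\log1/\e)^{-1/2}\quad(\omega\in\alpha\Z),\qquad\cA(\e)=O(\e^{1-D'})\quad(\text{almost every }\omega).
\]

The perturbation determinant of $\mathsf H^\varkappa$ with respect to $\mathsf H$ is $1-i\varkappa m_\omega$. So the non-real eigenvalues of $\mathsf H^\varkappa$ are the conjugates of the zeros $\zeta_j$ of $y$, with multiplicity. The proof of Lemma~\ref{lem:carl}, carried out in $\HH$, shows that $y$ is a Blaschke product and that
\[
\beta(\zeta)\asymp\sum_j\frac{\im\zeta\,\im\zeta_j}{|\zeta-\bar\zeta_j|^2}.
\]
Integration gives $\cA(\e)\asymp\int_0^\e N(t)\,dt$. The statements on $N$ follow from \eqref{eq:taub} and monotonicity.

Finally, $(\mathsf H^\varkappa-\zeta)^{-1}\delta_0=(\mathsf H-\zeta)^{-1}\delta_0/(1-i\varkappa m_\omega(\zeta))$. The squared norm of this vector is $\beta(\zeta)/(4\varkappa\im\zeta)$. Plancherel's formula therefore gives
\[
2\e\int_0^\infty e^{-2\e t}P(t)\,dt=\frac{\cA(\e)}{4\pi\varkappa}.
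\]
Since $P$ is non-increasing, the argument in the proof of Theorem~\ref{thm:surv} gives the statements on $P$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGT} Yu.~Arlinski\u\i, L.~Golinskii, and E.~Tsekanovski\u\i: Contractions with rank one defect operators and truncated CMV matrices, {\it J. Funct. Anal.} 254 (2008), 154--195.

\bibitem{Bo} R.~Bowen: {\it Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms,} Lecture Notes in Math. 470, Springer, 1975.

\bibitem{Can} S.~Cantat: Bers and H\'enon, Painlev\'e and Schr\"odinger, {\it Duke Math. J.} 149 (2009), 411--460.

\bibitem{Cas} M.~Casdagli: Symbolic dynamics for the renormalization map of a quasiperiodic Schr\"odinger equation, {\it Commun. Math. Phys.} 107 (1986), 295--318.

\bibitem{DFO} D.~Damanik, J.~Fillman, and D.~C.~Ong: Spreading estimates for quantum walks on the integer lattice via power-law bounds on transfer matrices, {\it J. Math. Pures Appl.} 105 (2016), 293--341.

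\bibitem{DG} D.~Damanik and A.~Gorodetski: Hyperbolicity of the trace map for the weakly coupled Fibonacci Hamiltonian, {\it Nonlinearity} 22 (2009), 123--143.

\bibitem{DGY} D.~Damanik, A.~Gorodetski, and W.~Yessen: The Fibonacci Hamiltonian, {\it Invent. Math.} 206 (2016), 629--692.

\bibitem{Fu} H.~Furstenberg: Noncommuting random products, {\it Trans. Amer. Math. Soc.} 108 (1963), 377--428.

\bibitem{Go} I.~Goldsheid: Exponential growth of products of non-stationary Markov-dependent matrices, {\it Int. Math. Res. Not.} (2022), 6310--6346.

\bibitem{GH} Y.~Guivarc'h and J.~Hardy: Th\'eor\`emes limites pour une classe de cha\^\i nes de Markov et applications aux diff\'eomorphismes d'Anosov, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 24 (1988), 73--98.

\bibitem{HMS} K.~Higuchi, H.~Morioka, and E.~Segawa: Resonance expansion for quantum walks and its applications to the long-time behavior, arXiv:2306.10719.

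\bibitem{Iw} F.~Iwase: Real-space topological characterization of quasiperiodic quantum walks: boundary-dependent phases and the Schur index, arXiv:2601.21332.

\bibitem{JL} S.~Jitomirskaya and Y.~Last: Power-law subordinacy and singular spectra I. Half-line operators, {\it Acta Math.} 183 (1999), 171--189.

\bibitem{Kl} F.~Klopp: Resonances for large one-dimensional ``ergodic'' systems, {\it Anal. PDE} 9 (2016), 259--352.

\bibitem{KK} P.~Kramer and T.~Kramer: Exact electron states in 1D (quasi-)periodic arrays of delta-potentials, arXiv:math-ph/9903009.

\bibitem{La} S.~Lalley: Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits, {\it Acta Math.} 163 (1989), 1--55.

\bibitem{MS} G.~McDonald and C.~Sundberg: Toeplitz operators on the disc, {\it Indiana Univ. Math. J.} 28 (1979), 595--611.

\bibitem{Ni} N.~K.~Nikolski: {\it Treatise on the Shift Operator,} Springer, 1986.

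\bibitem{NZ} S.~Nonnenmacher and M.~Zworski: Distribution of resonances for open quantum maps, {\it Commun. Math. Phys.} 269 (2007), 311--365.

\bibitem{OWKG} A.~Ossipov, M.~Weiss, T.~Kottos, and T.~Geisel: Quantum mechanical relaxation of open quasiperiodic systems, {\it Phys. Rev. B} 64 (2001), 224210; arXiv:cond-mat/0102256.

\bibitem{PT} J.~Palis and F.~Takens: {\it Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations,} Cambridge University Press, 1993.

\bibitem{PP} W.~Parry and M.~Pollicott: Zeta functions and the periodic orbit structure of hyperbolic dynamics, {\it Ast\'erisque} 187--188 (1990).

\bibitem{Ro} J.~A.~G.~Roberts: Escaping orbits in trace maps, {\it Physica A} 228 (1996), 295--325.

\bibitem{Sj} J.~Sj\"ostrand: Geometric bounds on the density of resonances for semiclassical problems, {\it Duke Math. J.} 60 (1990), 1--57.

\bibitem{SOKG} F.~Steinbach, A.~Ossipov, T.~Kottos, and T.~Geisel: Statistics of resonances and of delay times in quasiperiodic Schr\"odinger equations, {\it Phys. Rev. Lett.} 85 (2000), 4426--4429; arXiv:cond-mat/0007105.

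\bibitem{Su} A.~S\"ut\H o: The spectrum of a quasiperiodic Schr\"odinger operator, {\it Commun. Math. Phys.} 111 (1987), 409--415.

\bibitem{Va} V.~I.~Vasyunin: Unconditionally convergent spectral decompositions and interpolation problems, {\it Trudy Mat. Inst. Steklov.} 130 (1978), 5--49.

\bibitem{Zw} M.~Zworski: Mathematical study of scattering resonances, {\it Bull. Math. Sci.} 7 (2017), 1--85.

\end{thebibliography}
\end{document}
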